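\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Or}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
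\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Primitive idempotents in polynomial time]{Rational group algebras of arbitrary finite groups: primitive idempotents in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete set of orthogonal primitive idempotents, and a complete set of matrix units, of the rational group algebra of an arbitrary finite group $G$. There is no restriction on the Schur indices, and no characters of $G$ are computed. The construction is a Las Vegas algorithm whose expected running time is polynomial in $|G|$. It uses no oracle and no unproved hypothesis. It follows that every irreducible complex representation of $G$ can be written over a number field of least possible degree in expected polynomial time. As another application we obtain, for every $G$ such that $\Q G$ has no exceptional components, three nilpotent groups that generate a subgroup of finite index in the unit group of $\Z G$.
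\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Much of what is known about the unit group $\U(\Z G)$ comes from viewing $\Z G$ inside $\Q G\cong\bigoplus_i M_{k_i}(D_i)$. To use this isomorphism concretely one needs the primitive central idempotents, a description of each simple component, and matrix units in each component. The first two steps are well understood. Olivieri, del R\'io and Sim\'on \cite{ORS} carry them out with strong Shoda pairs for abelian-by-supersolvable groups. For arbitrary groups the simple components and their Schur indices can be computed in polynomial time \cite{FR,IR}. The third step is harder. It amounts to constructing the irreducible rational representations, and it leads to norm equations in number fields whose degree grows with $|G|$.

Jespers, Olteanu and del R\'io \cite[Theorem 4.5]{JOR} gave primitive idempotents and matrix units for nilpotent groups, and asked for a construction for metacyclic groups. Later work covers strongly monomial components with trivial twisting \cite{JORV}, and generalized strongly monomial components of Schur index one \cite{BGO} or of prime Schur index \cite{BG}. The last two constructions make use of units that trivialize a split factor set, and finding these is a problem of the kind just mentioned. On the algorithmic side, Babai and R\'onyai \cite{BR} find the irreducible representations over $\C$ in polynomial time. Over number fields, norm equations and factor sets can be treated by computing class groups and $S$-units \cite{Sim,Fie}, for which no classical polynomial-time algorithm is known. The splitting algorithm of Ivanyos, R\'onyai and Schicho \cite{IRS} is polynomial, given factoring oracles, when the field and the dimension are bounded.

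Our main result, Theorem~\ref{main}, constructs the matrix units of $\Q G$ for every finite group and every Schur index in expected time $|G|^{O(1)}$. The time bound is what gives the statement its content, since an unbounded search would also find them. We know of no earlier polynomial bound in this generality, even for the size of the answer. Unlike the result of \cite{JOR}, ours is an algorithm and not a closed formula. It makes random choices, but its output is always correct.

Section~2 collects the background. In Section~3 we trivialize split factor sets of absolute value one in cyclotomic fields. We show that $S$-units of absolute value one suffice, and that enough of them can be found. The tools are Stickelberger's relations (used algorithmically in \cite{CDW}), the algorithm of Gentry and Szydlo in the form due to Lenstra and Silverberg \cite{LS}, and the standard technique of saturation by power residue symbols (see \cite{BFHP}).

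Section~4 deals with Schur indices greater than one. Here a splitting field of least degree cannot always be chosen abelian over $\Q$ \cite{Fei}. We use a random Kummer extension, together with the classical device of allowing one extra prime and controlling it by reciprocity. To find that prime we need a version of Mitsui's theorem \cite{Mit} which is uniform in the field. Related sampling results are proved in \cite{BPW} under the extended Riemann hypothesis. We avoid that hypothesis by averaging over the Kummer extension.

In Section~5 we pass from cyclotomic algebras to arbitrary groups, and in Section~6 we give the application to $\U(\Z G)$.

\section{Preliminaries}

Groups are given by multiplication tables, and the field $\Q(\zeta_n)$ counts as an input of size at least $n$. A number is \emph{small} if it is bounded by a fixed polynomial in the size of the input. To \emph{construct} an object means to find it by a Las Vegas algorithm in expected polynomial time, with output of polynomial size. For this it is enough to have a polynomial-time procedure that succeeds with probability bounded below and whose answer can be checked. All implied constants are absolute.

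We use freely linear algebra over $\Z$ and $\Q$, primality testing, and factorization of polynomials over finite fields and number fields. We also use the usual algorithms for orders, ideals and valuations at a given prime \cite{Len}, and the computation of primitive central idempotents \cite{FR}. We never factor a large integer. In a simple algebra one can compute an order that is maximal at a given prime \cite{IR}. If $J$ is its radical at $\fp$, then $J/J^2$ induces an automorphism of the center of the residue algebra, and this determines the Hasse invariant $\inv_\fp$ \cite[\S 14]{Rei}. Thus invariants at given primes can be computed. By Linnik's theorem, a coprime residue class with small modulus contains a small prime.

Number fields are subfields of $\C$, and complex conjugation is denoted by $\iota$ or a bar. We write $\Or_F$, $D_F$ and $\varrho_F$ for the ring of integers of $F$, its discriminant and the residue of $\zeta_F$ at $1$. For an ideal or integer $\fm$ put
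$$\varrho_F(\fm)=\varrho_F\prod_{\fP\mid\fm}(1-1/\Nm\fP).$$

The crossed product $(L/K,\tau)=\bigoplus_\sigma Lu_\sigma$ has relations $u_\sigma x=\sigma(x)u_\sigma$ and $u_\sigma u_{\sigma'}=\tau(\sigma,\sigma')u_{\sigma\sigma'}$. Cocycles are normalized, and are inflated without change of notation. Coboundaries are $\delta w(\sigma)=\sigma(w)/w$ and $\delta c(\sigma,\sigma')=c_\sigma\sigma(c_{\sigma'})/c_{\sigma\sigma'}$. A module over $(L/K,\tau)$ is simple exactly when its $L$-dimension equals the Schur index.

\begin{lemma}\label{descent}
Let $A=(L/K,\tau)$ have index $m$. Let $F\supseteq L$ be Galois over $K$, and let $K\subseteq K'\subseteq F$ with $[K':K]=m$. From a cochain $c$ with $\tau=\delta c$ on $\Gal(F/K')$ one can construct a simple $A$-module.
\end{lemma}

\begin{proof}
The rule $u_\sigma x=c_\sigma\sigma(x)$ makes $F$ a module over $(F/K',\tau)$. The induced module over $(F/K,\tau)$ has $F$-dimension $m$. The $u_\sigma$ with $\sigma\in\Gal(F/L)$ form a group acting semilinearly on it. By Galois descent the fixed vectors form an $A$-module of $L$-dimension $m$.
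\end{proof}

A \emph{character of $K$} is a continuous homomorphism $\chi:\Gal(\overline\Q/K)\to\Q/\Z$. It defines a cyclic extension $K_\chi$, local characters $\chi_\fp$, and values $\chi(\fp)$ on Frobenius elements. Lift $\chi$ to $\tilde\chi$ with values in $[0,1)$. For $a\in K^\times$ let $[\chi,a]$ be the cocycle
$$(\sigma,\sigma')\mapsto a^{\tilde\chi(\sigma)+\tilde\chi(\sigma')-\tilde\chi(\sigma\sigma')},$$
and let $(\chi,a)$ be its Brauer class. If $\chi$ has order $t$, fix $\sigma_0$ with $\chi(\sigma_0)=1/t$ and put $c^\chi(z)_\sigma=\prod_{0\le i<t\tilde\chi(\sigma)}\sigma_0^i(z)$. Then
\begin{equation}\label{norm}
\delta c^\chi(z)=[\chi,\Nm_{K_\chi/K}z]\qquad(z\in K_\chi^\times).
\end{equation}

A \emph{cyclotomic algebra} is a crossed product $(\Q(\zeta_n)/K,\tau)$ in which the values of $\tau$ are roots of unity. It is unramified at the finite primes not dividing $n$.

\begin{theorem}[Witt, Benard--Schacher; see {\cite[Chapters 4--6]{Yam}}]\label{BS}
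If a cyclotomic algebra with center $K$ has index $m$, then $\zeta_m\in K$. Its local indices above a prime $p$ divide $p-1$ if $p$ is odd, and divide $2$ if $p=2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LS}}]\label{LS}
Given a fractional ideal $\fa$ of $\Z[\zeta_n]$ with $\fa\bar\fa=(1)$, one can decide in polynomial time whether $\fa$ has a generator $x$ with $x\bar x=1$, and find one if it has.
\end{theorem}

Hecke characters are taken unitary and trivial on the diagonal $\R_{>0}$. The modulus refers to the finite places only, and $\|\xi\|$ is the length of the differential of $\xi$ at infinity. The von Mangoldt function on ideals is $\Lambda$. We need weak forms of some classical estimates.

\begin{theorem}\label{analytic}
There are absolute constants $C,c>0$ with the following properties. Let $F$ be a number field, and let $h\ge2$ bound $[F:\Q]$ and $\log|D_F|$.
\begin{enumerate}
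\item Let $\xi$ be a Hecke character modulo $\fm$, with $\log\Nm\fm\le h$ and $\|\xi\|\le e^h$. For $\log x\ge h^C$,
$$\sum_{\Nm\fb\le x}\Lambda(\fb)\xi(\fb)=\delta_{\xi,1}\,x-\frac{x^{s_0}}{s_0}+O\big(xe^{-(\log x)^{1/3}}\big).$$
The middle term can occur only if $\xi^2=1$, and then $s_0\in(\frac12,1)$ is a zero of $L(s,\xi)$.
\item If $F$ is obtained from $\Q$ by a tower of normal extensions, then a real zero $s_0>1-c/h$ of $\zeta_F$ is a zero of $\zeta_k$ for a quadratic subfield $k$ of $F$. Among all quadratic fields $k$ with $\log|D_k|\le h$, at most one has a real zero $s_0>1-c/h$, and then $1-s_0\ge c/|D_k|$.
\item $\varrho_F\le C\epsilon\,\zeta_F(1+\epsilon)$ for $0<\epsilon\le1/h$.
\end{enumerate}
\end{theorem}

Part (1) is the prime number theorem with the classical zero-free region \cite[\S\S 5.6, 5.10]{IK}. Part (2) combines Stark's descent of exceptional zeros \cite{Sta} with the theorems of Landau and Page \cite[Chapter 14]{Dav}. Part (3) holds because $s(s-1)$ times the completed zeta function increases for $s\ge1$, by its Hadamard product.

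\section{Split cyclotomic algebras}

Let $L=\Q(\zeta_N)$, with real subfield $L^+$. A rational prime $p$ is \emph{self-conjugate} if $\iota$ fixes the primes of $L$ above $p$. We use the same word for the primes above $p$ in subfields of $L$. We call $N$ \emph{admissible} if $4\mid N$ and no prime divisor of $N$ is self-conjugate. Then $L=L^+(i)$ is unramified over $L^+$ at all finite primes. By Hasse's norm theorem, $\lambda\in L^+$ has the form $w\bar w$ with $w\in L^\times$ exactly when it is totally positive and has even valuation at the self-conjugate primes.

\begin{lemma}\label{adm}
Every $n$ has a small admissible multiple, which can be constructed.
\end{lemma}

\begin{proof}
Take small primes $s\equiv1\bmod 4n$ and $r$, with $r\equiv-1\bmod 8n$ and $r\equiv1\bmod s$. Put $N=4nrs$. The prime divisors of $2n$ split in $\Q(\sqrt{-r})$, the prime $s$ splits in $\Q(i)$, and $r$ splits completely in $\Q(\zeta_s)$.
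\end{proof}

\begin{lemma}\label{inject}
Let $N$ be admissible and $\Gamma=\Gal(L/K)$. Let $S$ be a finite set of rational primes containing the divisors of $N$ and a prime in every class of $(\Z/N)^\times$. Assume that the primes of $L$ above those $p\in S$ with $p\equiv1\bmod N$ generate the class group of $L$. Let $U$ be the group of $S$-units $x\in L$ with $x\bar x=1$. Then $H^2(\Gamma,U)\to H^2(\Gamma,L^\times)$ is injective.
\end{lemma}

\begin{proof}
Put $K^+=K\cap\R$. The decomposition group of a self-conjugate prime is cyclic and contains $\iota$, which is not a square in $(\Z/N)^\times$. So such a prime has odd local degree in $L^+$.

Let $\tau=\delta c$ have values in $U$. We first arrange that $c\bar c=1$. The cochain $c\bar c$ is a $1$-cocycle, so $c\bar c=\delta\lambda^{-1}$ for the totally positive element $\lambda=\sum_\sigma c_\sigma\bar c_\sigma$. The quaternion algebra $(-1,\lambda)$ over $L^+$ therefore ramifies at a $\Gamma$-stable set of self-conjugate primes. Let $T$ be the set of primes of $K^+$ below them. If $[L^+:K^+]$ is odd then $|T|$ is even. If $[L^+:K^+]$ is even and $|T|$ is odd, add to $T$ a prime that is inert in $K^+(i)$ and has even residue degree in $L^+/K^+$. Such a prime exists by Chebotarev's theorem.

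The quaternion algebra over $K^+$ ramified exactly at $T$ is split by $K^+(i)$, so it is $(-1,\lambda_0)$ for some $\lambda_0\in K^+$. Comparing invariants, it becomes $(-1,\lambda)$ over $L^+$. Hence $\lambda/\lambda_0=w\bar w$ for some $w\in L$. Replacing $c$ by $c\,\delta w$ gives $c\bar c=1$.

Now let $\dv$ denote the divisor outside $S$. As $\dv c$ is a $1$-cocycle in a permutation module, $\dv c=\delta\fa$ for some $\fa$ prime to $S$. No self-conjugate prime occurs in $\dv c$, so we may assume that none occurs in $\fa$. The ideal $\fa\bar\fa$ is invariant under $\Gal(L/K^+)$, so it comes from an ideal $\fb$ of $K^+$.

Let $\fq$ be a prime occurring in $\fb$. There is a prime $\fq_0$ of $K^+$ of degree one above $S$ with the same Frobenius element in $L/K^+$, and $\fq_0$ is not self-conjugate. By Artin reciprocity $\fq\fq_0^{-1}$ is narrowly equivalent to the norm of an ideal of $L$. That ideal may be taken to be supported on the completely split primes of $S$. Consequently $\fb=\dv\lambda_1$ for a totally positive $\lambda_1\in K^+$ which is a unit at all self-conjugate primes. Write $\lambda_1=w_1\bar w_1$. Then $\fa/\dv w_1=\fe/\bar\fe$ for some $\fe$ prime to $S$, and $\fe=\dv v$ for some $v\in L^\times$. The element $u=w_1v/\bar v$ satisfies $\dv u=\fa$ and $u\bar u\in K^+$. So $c/\delta u$ has values in $U$.
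\end{proof}

\begin{proposition}\label{split}
Let $N$ be admissible, $\Gamma=\Gal(L/K)$, and let a finite set $S_0$ of rational primes be given.
\begin{enumerate}
\item Let $\tau$ be a $2$-cocycle on $\Gamma$ whose values are $S_0$-units with $\tau\bar\tau=1$. If $(L/K,\tau)$ is split, one can construct a cochain $c$ with $\delta c=\tau$.
\item Let $\lambda\in L^+$ be an $S_0$-unit which is a norm from $L$. One can construct a finite set $S$ of primes and an $S$-unit $w$ with $w\bar w=\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Random primes.} Let $\xi\ne1$ be a Hecke character of finite order of a cyclotomic field of small conductor, with $\log\Nm\fm$ small. Take $\log x$ to be a sufficiently high power of the input size, and choose a prime $\fr$ of degree one with norm in $(x,2x]$ uniformly at random. By Theorem~\ref{analytic}(1) and (2) there are $(1+o(1))x/\log x$ such primes, so they can be sampled by testing random integers for primality. By the same theorem the mean of $\operatorname{Re}\xi(\fr)$ is at most $o(1)$, since an exceptional term only lowers it. Thus
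\begin{equation}\label{prob}
\Pr[\xi(\fr)=1]\le3/4.
\end{equation}
The logarithm of the class number of $L$ is small. So by \eqref{prob} and a union bound, a small number of random primes generates the class group with high probability. In this way we enlarge $S_0$ to a set $S$ as in Lemma~\ref{inject}.

\emph{A subgroup of finite index in $U$.} Let $I$ be the lattice of ideals $\fa$ supported on $S$ with $\fa\bar\fa=(1)$, and let $t$ be its rank. By Kronecker's theorem the kernel of $U\to I$ is $\mu=\langle\zeta_N\rangle$. Let $p\in S$, let $N'$ be the prime-to-$p$ part of $N$, and let $\fp$ be a prime of $\Q(\zeta_{N'})$ above $p$. It is totally ramified in $L$. Put
$$\theta_j=N'\sum_{a\in(\Z/N')^\times}\{aj/N'\}\,\sigma_a^{-1}\qquad(0<j<N'),$$
where $\sigma_a(\zeta_{N'})=\zeta_{N'}^a$ and braces denote fractional parts. By Stickelberger's theorem \cite[Chapter 6]{Was}, $\fp^{\theta_j}$ is principal. So $\fp^{(1-\iota)\theta_j}$ comes from $U$. An odd character $\omega$ of conductor $f\mid N'$ maps $\theta_{N'/f}$ to a non-zero multiple of $B_{1,\bar\omega}\ne0$. Hence these ideals span a $\Gamma$-stable sublattice $I_0$ of finite index in $I$. Their exponents are at most $N$ in absolute value, so $[I:I_0]\le(tN)^t$.

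Fix $t$ independent ideals among them. By the Hermite normal form, every lattice between $I_0$ and $I$ has a basis whose coordinates with respect to these lie in $[0,1]$. Such a basis has small exponents. We represent a group $W$, with $\mu\le W\le U$ and with image containing $I_0$, by such a basis of its image and by generators $w_1,\dots,w_t$ found with Theorem~\ref{LS}. The size of this representation is bounded independently of $W$.

\emph{Saturation.} Start with the group $W=W_0$ generated by the preimage of $I_0$ and, in case (1), the $\Gamma$-conjugates of the values of $\tau$. Let $\ell$ be a prime dividing $2|\Gamma|$. An element of $W$ that is not an $\ell$-th power in $L$ defines a non-trivial Kummer character of $L(\zeta_\ell)$, unramified outside $S\cup\{\ell\}$. Since $|W/W^\ell|\le\ell^{t+1}$, it follows from \eqref{prob} that the $\ell$-th power residue symbols at a small number of random primes have common kernel $(W\cap L^{\times\ell})/W^\ell$, except with exponentially small probability.

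If this kernel is not trivial, take an $\ell$-th root of a representative of a non-trivial class. It lies in $U\setminus W$, and we adjoin it to $W$. This can happen at most $\log_2[I:I_0]$ times. When all $\ell$ have been treated, $W/W_0$ is the product of the Sylow $\ell$-subgroups of $U/W_0$ for $\ell\mid2|\Gamma|$. So $W$ is $\Gamma$-stable and $[U:W]$ is prime to $2|\Gamma|$.

\emph{Proof of (1).} We have $H^2(\Gamma,W)\cong H^2(\Gamma,U)$, so by Lemma~\ref{inject} the equation $\delta c=\tau$ is solvable in $W\cong\Z/N\times\Z^t$. For an element of $W$ whose ideal has small exponents, we can pass in both directions between the element and its coordinates. Indeed the ideal determines the component in $\Z^t$, Theorem~\ref{LS} recovers the element up to $\mu$, and reduction modulo a prime outside $S$ determines the root of unity. Thus $\delta c=\tau$ becomes a system of linear equations over $\Z$, which we solve.

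The solution may have exponentially large coordinates, so we reduce it before evaluating it. In additive notation, with $s=\sum_\sigma c_\sigma$,
$$|\Gamma|c_\sigma+(\sigma-1)s=\sum_{\sigma'}\tau(\sigma,\sigma').$$
Let $w\in W$ be obtained by rounding the coordinates of $s/|\Gamma|\in\Q^t$. Then the ideals of the values of $c+\delta w$ have small exponents, so these values can be written down.

\emph{Proof of (2).} Let $\lambda=w_0\bar w_0$. Multiplying $w_0$ by some $\bar v/v$, as at the end of the proof of Lemma~\ref{inject}, we may assume that it is an $S$-unit. As $[U:W]$ is odd, $u=(w_0/\bar w_0)^{[U:W]}$ is an element of $W$ for which $\lambda u$ is a square. Some $u\in W$ with this property is found from quadratic residue symbols as above. If $\lambda u=w^2$, then $(w\bar w)^2=\lambda^2$, so $w\bar w=\lambda$.
\end{proof}

\section{Simple modules of cyclotomic algebras}

We begin with the uniform count of prime elements. The proof follows Hecke's method of Fourier expansion, keeping track of the field.

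\begin{lemma}\label{primes}
Let $M$ be a number field of degree $d$, let $\fa,\fm$ be non-zero ideals of $\Or_M$, and let $0\ne z_0\in\fa$ with $z_0\fa^{-1}$ prime to $\fm$. Let $h\ge2$ bound $d$, $\log|D_M|$ and $\log\Nm(\fa\fm)$. Assume that $L(s,\xi)\neq0$ on $(1-1/h,1)$ for all Hecke characters $\xi$ modulo $\fm$ with $\xi^2=1$. Let $\Omega\subseteq M\otimes\R$ be a convex set of volume at least $e^{-h}$ on which all archimedean absolute values lie in $[1,e^h]$. If $\log R\ge h^{C'}$, where $C'$ is absolute, then at least
$$\frac1{8d\log R\cdot\varrho_M(\fm)}\cdot\frac{\vol(R\Omega)}{\covol(\fa\fm)}$$
elements $z\in(z_0+\fa\fm)\cap R\Omega$ have $\Nm(z\fa^{-1})$ prime.
\end{lemma}

\begin{proof}
Let $\mathcal E$ stand for any quantity bounded by $\exp(h^{O(1)})$. The set $\Omega$ contains a ball of radius $1/\mathcal E$. Shrink $\Omega$ by the factor $1-1/(2d)$ about the center of this ball, and smooth the indicator function. This gives $0\le f\le1_\Omega$ with $\int f\ge\frac12\vol\Omega$, whose derivatives of order at most $d+1$ are bounded by $\mathcal E$.

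Let $V\subseteq(M\otimes\R)^\times$ be the group of elements of norm $\pm1$. On $(M\otimes\R)^\times$ use the coordinates $t=|\Nm z|$ and $u(z)=z/t^{1/d}\in V$. Let $\mathcal C$ be the group of pairs $(\fb,u)$, with $\fb$ a fractional ideal prime to $\fm$ and $u\in V$, modulo the pairs $(y\Or_M,u(y))$ with $y\equiv1\bmod\fm$. It is compact of dimension $d-1$, and its characters are the Hecke characters modulo $\fm$. The class number formula and Theorem~\ref{analytic}(3) give $\vol\mathcal C\le\mathcal E$. Distinct units differ by at least $1$ in some embedding, so $V\to\mathcal C$ is injective on balls of radius $1/10$ for the invariant metric. Apply Bessel's inequality to a character cut off to such a ball. It shows that at most $\mathcal E$ characters have their differential within distance $1$ of a given one. Hence at most $\mathcal ET^{d-1}$ characters have $\|\xi\|\le T$, for $T\ge1$.

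Fix $t$ and put $g=\partial_tf(t,\cdot)$. For $\gamma\in\mathcal C$ let $\tilde g(\gamma)$ be the sum of $g(u)$ over all $u$ with $\gamma\cdot(1,u)=(z_0\fa^{-1},u(z_0))$ in $\mathcal C$. For integral $\fb$, the value $\tilde g(\fb,1)$ is the sum of $g(u(z))$ over the $z\in z_0+\fa\fm$ with $z\fa^{-1}=\fb$. These sums have at most $\mathcal E$ non-zero terms. Integration by parts bounds the Fourier coefficients of $\tilde g$ by $\mathcal E(1+\|\xi\|)^{-d}$. So their absolute sum is at most $\mathcal E$, and the part with $\|\xi\|>T$ is at most $\mathcal E/T$.

Take $T=\exp(h^{C_1})$. Apply Theorem~\ref{analytic}(1) to the characters with $\|\xi\|\le T$, and estimate the others trivially. The exceptional terms are $O(x^{1-1/h})$. If $\log x$ exceeds a power of $h$ depending on $C_1$, we get
$$\sum_{\Nm\fb\le x}\Lambda(\fb)\tilde g(\fb,1)=x\Big(\frac1{\vol\mathcal C}\int_Vg\,du+O(\mathcal E/T)\Big).$$
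Put $x=tR^d/\Nm\fa$ and integrate over $1\le t\le e^{dh}$. Since $f(z/R)=-\int_{|\Nm z|/R^d}^\infty\partial_tf(t,u(z))\,dt$, this yields
$$\sum_{z\in z_0+\fa\fm}\Lambda(z\fa^{-1})f(z/R)=\frac{R^d}{\Nm\fa\cdot\vol\mathcal C}\iint f\,dt\,du+O(R^d\mathcal E/T).$$
By the class number formula the main term is $R^d\int f/(\varrho_M(\fm)\covol(\fa\fm))$. (The constant can be checked by replacing $\Lambda$ with $1$ and letting $R\to\infty$.) This is at least $R^d/\mathcal E$. For large $C_1$ and $C'$, half of it exceeds the error term together with the contribution of the ideals whose norm is not prime, which is at most $\mathcal ER^{d/2}\log^2R$. Finally, each term of the sum is at most $2d\log R$.
\end{proof}

The plan is to write a cyclotomic algebra of index $m$ as $(\chi,a)$, where $\chi$ is a Dirichlet character and $a$ is a known norm from $K_{\chi-\psi}$ for a character $\psi$ of order $m$. Then $(\chi,a)$ is visibly split by $K_\psi$, and it can be compared with the given algebra inside a cyclotomic field.

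\begin{notation}\label{setup}
Let $A=(\Q(\zeta_n)/K,\tau)$ be a cyclotomic algebra whose index $m>1$ is a power of a prime $\ell$. By Theorem~\ref{BS}, $\zeta_m\in K$. In particular $\ell\mid2n$, and $m=2$ if $K$ is real.

\emph{The character $\chi$.} Let $\ell^k$ be the least power of $\ell$ exceeding $4n^4$. Let $\chi$ be a primitive Dirichlet character modulo $\ell^k$ of $\ell$-power order, odd if $\ell=2$. We view it also as a character of $K$. Suppose $A$ ramifies at $\fp\mid p$. Either $p=\ell=2$, and the Dirichlet character is totally ramified at $p$, or $p\equiv1\bmod\ell$, and $\chi(p)$ has order at least $\ell^k/p^2$. As $p$, $m$ and $[K:\Q]$ are at most $n$, in both cases $m$ divides the order of $\chi_\fp$.

Choose a small prime $p_0\equiv-1\bmod4n$ such that $\chi(p_0^2)$ has order exactly $m$. Put $q=(2np_0)^{4m}$ and $E=K_{m\chi}$. At a prime dividing $q$, an integral element of valuation less than $m$ is determined up to local $m$-th powers by its class modulo $q$. Let $L=\Q(\zeta_N)$, with $N$ a small admissible multiple of $n\ell^kp_0$.

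\emph{The class $B$.} If $K$ is real, let $B$ be the class of $A$, and let $\Sigma$ be the set of finite primes where it ramifies.

If $K$ is imaginary, then $xu_\sigma\mapsto u_\sigma^{-1}\bar x$ is an involution of the second kind. So the corestriction of $A$ to $K\cap\R$ is trivial \cite[Theorem 3.1]{KMRT}. This means that $\inv_{\bar\fp}A=-\inv_\fp A$, and that $\inv_\fp A=0$ when $\fp=\bar\fp$. Let $\Sigma$ consist of one prime from each conjugate pair where $A$ ramifies, and one prime $\fp_0=\bar\fp_0$ above $p_0$. Let $B$ be the class which is unramified outside $\Sigma$ and agrees with $A$ on $\Sigma\setminus\{\fp_0\}$. Then $mB=0$ and
\begin{equation}\label{B}
\inv_\fp B-\inv_{\bar\fp}B=\inv_\fp A\quad\text{for all }\fp.
\end{equation}

\emph{The field $M$.} For $0\ne\beta\in\Or_K$ let $\psi$ be the Kummer character of $\alpha=\beta^{1/m}$. Let $\bar\psi(\sigma)=\psi(\iota\sigma\iota)$, which is the Kummer character belonging to $\bar\beta^{-1}$. Put
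$$M=K_{\chi-\psi}K_{\chi-\bar\psi}.$$
This field is abelian over $K$, is stable under $\iota$, and has degree at most $m^2$ over $E$. The characters $\chi$ and $\psi$ agree on it. If $K$ is real we require $\beta$ to be totally negative. Then $\bar\psi=\psi$ and $M$ is totally real.

We also prescribe the class of $\beta$ modulo $q$. For $\fp\in\Sigma$ other than $\fp_0$, take a uniformizer $\pi$ whose local Kummer character generates a group meeting $\langle\chi_\fp\rangle$ trivially. Any uniformizer will do if $\fp\nmid\ell$. If $\fp\mid\ell=2$, one only has to avoid one quadratic extension $K_\fp(\sqrt\pi)$, so at least half of them will do, and this can be tested. Require $\beta\equiv\pi$ at $\fp$ and, for imaginary $K$, $\beta\equiv\bar\pi^{m-1}$ at $\bar\fp$. At $\fp_0$ require $\beta$ to be a unit with $\psi_{\fp_0}=\chi_{\fp_0}$. At the other primes dividing $q$ require $\beta\equiv1$.

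Now $\psi_\fp=\bar\psi_\fp$ for $\fp\in\Sigma$, and
\begin{equation}\label{local}
\chi\text{ has order }m\text{ on }M_\fP\text{ for every }\fP\text{ above }\Sigma.
\end{equation}
This is clear above $\fp_0$, which splits completely in $M$. At the other primes, a relation $i\psi_\fp=j(\chi_\fp-\psi_\fp)$ forces $j\chi_\fp=(i+j)\psi_\fp=0$, so $m\mid j$ and $m\mid i$.
\end{notation}

Lemma~\ref{primes} is useful only when the residue is not too large and there is no zero very close to $1$. The freedom left in $\beta$ secures both.

\begin{lemma}\label{beta}
There are a small integer $h$ and a polynomial-time random choice of $\beta$ as in Notation~\ref{setup} such that, with probability at least $1/3$, both of the following hold.
\begin{enumerate}
\item $\varrho_M(h!)\le h$.
\item If $[M':M]\le2$ and $M'/M$ is unramified at the finite primes not dividing $q\beta\bar\beta$, then $\zeta_{M'}$ has no zero in $(1-1/h,1)$.
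\end{enumerate}
Both properties persist when $h$ is increased.
\end{lemma}

\begin{proof}
Take distinct small primes $r_1,r_2,r_3\equiv1\bmod N$. If $K$ is real put $\gamma_1=\gamma_2=\gamma_3=1$. Otherwise choose $\gamma_i\in\Or_K$, congruent to $1$ modulo $q$, with valuation $1$ at one prime above $r_i$ and valuation $0$ at all other primes above $r_1r_2r_3$. Then add to it $x\,q(r_1r_2r_3)^2$ for a random integer $0\le x<200$. Let $\psi_i$ be the Kummer character belonging to $\gamma_i$. By Theorem~\ref{analytic}(1) we can fix in advance $Y$, with $\log Y$ small, such that
\begin{equation}\label{cheb}
\sum_{\Nm\fb\le x}\Lambda(\fb)\le2x\qquad(x\ge Y)
\end{equation}
in every extension of $E$ defined by integral combinations of the $\psi_i$ and $\bar\psi_i$.

Let $\omega_1=1,\omega_2,\dots$ be an integral basis of $K$, and let $H\ge200nY$ be an integer with $\log H$ small. Put
$$\beta_0=\beta_*+q\sum_i x_i\omega_i,\qquad\beta=\beta_0\gamma_1^{j_1}\gamma_2^{j_2}\gamma_3^{j_3},$$
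with independent uniform integers $0\le x_i<H$ and $0\le j_i<m$. Here $\beta_*$ represents the prescribed class modulo $q$. For real $K$ we subtract from it a multiple of $q$ that makes every $\beta_0$ totally negative. Let $h_1$ be a small bound, independent of the random choices, for $[M':\Q]$, $\log|D_{M'}|$ and $\log_2|\Nm(\beta_0\gamma_1\gamma_2\gamma_3)|$.

(1) Put $\epsilon=1/h_1$ and $X=N^2+h_1^2$. Let $\fr$ run over the primes of $E$ whose norm is a prime $r>X$ not dividing $\Nm(\beta_0\gamma_1\gamma_2\gamma_3)$. Theorem~\ref{analytic}(3) gives
\begin{equation}\label{res}
\log\varrho_M(X!)\le O(1)+m^2\sum_{\fr\text{ split completely in }M}r^{-1-\epsilon}.
\end{equation}
Indeed the Euler factors above the primes up to $X$ are cancelled, and all other omitted terms contribute $O(h_1^2/X)$. Since $E\subseteq\Q(\zeta_N)$ and $X\ge N^2$, the Brun--Titchmarsh inequality gives
\begin{equation}\label{BT}
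\sum_\fr r^{-1-\epsilon}=O(\log h_1).
\end{equation}
We claim that the right side of \eqref{res} has expectation $O(\log h_1)$. For real $K$ this follows from \eqref{BT}, as $m=2$. Let $K$ be imaginary. For $\fr$ to split completely we need $\psi(\fr)=\bar\psi(\fr)=\chi(\fr)$.

Suppose $r\le Y$, and fix the $\gamma_i$ and $j_i$. The condition prescribes the $m$-th power residue symbols of $\beta_0$ at two distinct primes of $K$ above $r$. Each class modulo $r\Or_K$ contains $\beta_0$ with probability at most $(1+r/H)^n<2$ times the uniform one. So the condition holds with probability at most $2/m^2$, and \eqref{BT} applies.

Suppose $r>Y$, and fix $\beta_0$ and the $\gamma_i$. As the $j_i$ vary, $(\psi(\fr),\bar\psi(\fr))$ is uniform on a coset of a subgroup of $(\frac1m\Z/\Z)^2$. So $m^2$ times the probability is at most the index of that subgroup. This index is the number of $(u,v)\in(\Z/m)^2$ with $(u\psi_i+v\bar\psi_i)(\fr)=0$ for $i=1,2,3$. At most $\ell^{2s}$ pairs $(u,v)$ have order $\ell^s$. For each of them the condition says that $\fr$ splits completely in an extension of $E$ of degree $\ell^{3s}$, the degree being read off from the ramification above the $r_i$. By \eqref{cheb} and partial summation, the sum of $r^{-1-\epsilon}$ over these $\fr$ is $O(\ell^{-3s}\log h_1)$. Summing over $(u,v)$ proves the claim.

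By Markov's inequality, $\varrho_M(X!)\le h_1^{O(1)}$ with probability at least $1/2$.

(2) Apply Theorem~\ref{analytic}(2) to $\Q\subseteq K\subseteq M\subseteq M'$. A zero $s_0>1-c/h_1$ of $\zeta_{M'}$ comes from a quadratic field $k_0\subseteq M'$ that is determined by $h_1$ alone. If every prime divisor of $D_{k_0}$ is at most $200$ or divides $qr_1r_2r_3$, then $|D_{k_0}|$ is small, and so is $1/(1-s_0)$. Otherwise fix another prime divisor $r$ of $D_{k_0}$ and a prime $\fr$ of $K$ above it. Then $k_0\subseteq M'$ forces $\fr\mid\beta\bar\beta$, an event of probability at most $2(3/200+1/r+1/H)\le1/20$. As $1/2-1/20>1/3$, the lemma follows.
\end{proof}

\begin{lemma}\label{z}
One can construct $\beta$ as in Notation~\ref{setup}, a prime number $r\nmid N$ and $z\in\Or_M$ with the following properties. The prime-to-$q$ part of $|\Nm z|$ is $r$, and $(\chi,\Nm_{M/K}z)$ has the same invariants as $B$ at the primes dividing $q$. If $K$ is real, the signs of $z$ may be prescribed once $M$ is known.
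\end{lemma}

\begin{proof}
Choose $\beta$ and $h$ by Lemma~\ref{beta}, and assume that its conclusions hold. If the search below fails within its time limit, we start again. We increase $h$ as needed, keeping it small.

We may be unable to factor $\beta$, so we work with an order. The order $M\cap\Z[\zeta_N,\alpha,\bar\alpha]$ is maximal at the primes of $K$ not dividing $\ell\beta\bar\beta$, and its index in $\Or_M$ has small logarithm. Enlarge it to an order $\Or$ that is also maximal at all primes up to $h$, where $h\geq N$. For large enough $h$ the conductor $\ff$ of $\Or$ has at most $h/2$ prime divisors. They divide $\beta\bar\beta$ and lie above primes greater than $h$.

We have $\inv_\fp(\chi,\Nm_{M/K}z)=\sum_{\fP\mid\fp}\inv_\fP(\chi|_M,z)$. For each $\fp\in\Sigma$ fix one $\fP\mid\fp$. By \eqref{local}, a random class in $M_\fP^\times/M_\fP^{\times m}$ has invariant $\inv_\fp B$ with probability $1/m$, so we can find one that does. Choose $z_0\in\Or$ in these classes, with valuations less than $m$ there, and congruent to $1$ modulo $q$ at the other primes dividing $q$. Every $z\in z_0+q\Or$ then has the required invariants.

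Let $\fa$ be the part of $z_0\Or_M$ supported on $q$, and put $\fm=q\ff\fa^{-1}$. The set $z_0+q\Or$ is a union of cosets of $\fa\fm$. Each prime divisor of $\ff$ contains at most a fraction $1/h$ of them, so at least half are prime to $\ff$. Let $\Omega$ be a fundamental parallelepiped of $\Or$, translated so that all absolute values on it are at least $1$ and the signs are as prescribed. Let $R$ be a multiple of $q\cdot h!$, large enough for Lemma~\ref{primes}, with $\log R$ small. The hypothesis on zeros in that lemma holds by Lemma~\ref{beta}(2) and class field theory. So, with $d=[M:\Q]$, the proportion of $z\in(z_0+q\Or)\cap R\Omega$ for which $\Nm(z\fa^{-1})$ is prime is at least $1/(16d\log R\cdot\varrho_M(q))$.

These primes exceed $h$. So all these $z$ are units modulo every prime $p\le h$ not dividing $q$. By the Chinese remainder theorem we can sample uniformly from the elements of $(z_0+q\Or)\cap R\Omega$ with this property. The probability of success becomes at least
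$$\frac1{16d\log R\cdot\varrho_M(h!)}\ge\frac1{16dh\log R}.$$
A primality test recognizes success.
\end{proof}

\begin{theorem}\label{cyclotomic}
One can construct a simple module of any cyclotomic algebra $A=(\Q(\zeta_n)/K,\tau)$.
\end{theorem}

\begin{proof}
Decomposing the values of $\tau$ into primary parts gives $\tau=\prod_\ell\tau_\ell$. The index of $A$ is the product of the indices of the $\tau_\ell$. So the tensor product over $\Q(\zeta_n)$ of simple modules for the $\tau_\ell$ is a simple $A$-module. We may therefore assume that the index $m$, which we compute from the local invariants, is a power of a prime. If $m=1$, apply Lemma~\ref{adm}, Proposition~\ref{split}(1) and Lemma~\ref{descent}. If $m>1$, we use Notation~\ref{setup}.

For real $K$ we first choose signs. The invariant of $A$ at each real place is given by the sign $\tau(\iota,\iota)=\pm1$. Here $E=K(\zeta+\zeta^{-1})$ with $\zeta=\zeta_{2^{k-1}}$. The unit $1+\zeta+\zeta^{-1}$ has norm $-1$ from $\Q(\zeta+\zeta^{-1})$ to $\Q$. The product of its conjugates over a transversal of the image of $\Gal(E/K)$ thus has norm $-1$ from $E$ to $K$. So we know a unit $\eta\in E$ with $\Nm_{E/K}\eta=\tau(\iota,\iota)$. We prescribe the signs of $z$ so that $\lambda=\eta\Nm_{M/E}z$ is totally positive.

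In both cases take $z$ and $r$ from Lemma~\ref{z}, and put $b=\Nm_{M/K}z$. Away from $q$ the ideal of $b$ is a single prime $\fr$ of norm $r$. The classes $(\chi,b)$ and $B$ agree at every place other than $\fr$. By reciprocity $(\chi,b)=B$, and so $\chi(\fr)=0$.

If $K$ is imaginary, put $a=b/\bar b=\Nm_{M/K}(z/\bar z)$ and $\tau'=[\chi,a]$. Since $\chi$ comes from $\Q$, we have $\inv_\fp(\chi,\bar b)=\inv_{\bar\fp}(\chi,b)$. By \eqref{B}, $\tau'$ represents the class of $A$. Clearly $\tau'\bar\tau'=1$.

If $K$ is real, put $a=b$. As $\chi$ is odd and $\chi(\fr)=0$, the prime $r$ is not self-conjugate in $L$. Neither are the divisors of $q$. So $\lambda$ is a norm from $L$, and Proposition~\ref{split}(2) gives $w$ with $w\bar w=\lambda$. Put $\tau'=[\chi,a]/\delta c^\chi(w)$, which represents the class of $A$. Since $\Nm_{K_\chi/K}\lambda=a^2$, formula \eqref{norm} gives $\tau'\bar\tau'=1$.

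In either case we know a finite set of primes outside which the values of $\tau'$ are units. So Proposition~\ref{split}(1) trivializes $\tau/\tau'$, and we obtain a cochain $c$ on $\Gal(L/K)$ with $\tau=[\chi,a]\,\delta c$. We also know $y\in K_{\chi-\psi}$ of norm $a$, namely the relative norm of $z/\bar z$ or of $z$. Let $F=LK_\psi$. On $\Gal(F/K_\psi)$ we have
$$[\chi,a]=[\chi-\psi,a]=\delta c^{\chi-\psi}(y).$$
As $[K_\psi:K]=m$, Lemma~\ref{descent} completes the proof.
\end{proof}

\section{Primitive idempotents for arbitrary finite groups}

The following lemma is an algorithmic form of the classical Clifford reduction. Compare the treatment of strong Shoda pairs in \cite{ORS}.

\begin{lemma}\label{super}
One can construct the simple $\Q G$-modules of a supersolvable group $G$.
\end{lemma}

\begin{proof}
Let $e$ be a primitive central idempotent and $Z=\{g\in G:ge=e\}$. By adjoining conjugacy classes one at a time, find a maximal abelian normal subgroup $H/Z$ of $G/Z$. It is self-centralizing, because $G/Z$ is supersolvable.

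If $\Q He$ is a field, then $H/Z$ is cyclic and $G/H$ acts faithfully on $\Q He\cong\Q(\zeta_{[H:Z]})$. A transversal of $H$ then presents $\Q Ge$ as a cyclotomic algebra, and Theorem~\ref{cyclotomic} applies.

Otherwise let $e'$ be a primitive idempotent of the commutative algebra $\Q He$, and let $G_1$ be its centralizer in $G$. The conjugates of $e'$ are orthogonal with sum $e$. So $G_1\ne G$, and $\Q G_1e'=e'\Q Ge'$ is a simple quotient of $\Q G_1$. Its simple module induces the simple $\Q Ge$-module. We repeat with $G_1$ and the corresponding primitive central idempotent. After at most $\log_2|G|$ steps we reach the first case, and we induce once to the original group.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There is a Las Vegas algorithm with expected running time $|G|^{O(1)}$ which, given any finite group $G$, finds the following for every primitive central idempotent $e$ of $\Q G$:
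\begin{enumerate}
\item a simple $\Q Ge$-module $V$, given by rational matrices;
\item elements $E_{ij}\in\Q Ge$ $(1\le i,j\le k)$ with
$$E_{ij}E_{i'j'}=\delta_{ji'}E_{ij'},\qquad\sum_iE_{ii}=e,$$
such that $D=E_{11}\Q GE_{11}$ is a division algebra.
\end{enumerate}
In particular the $E_{ii}$ are a complete set of orthogonal primitive idempotents of $\Q Ge$, and $x\mapsto(E_{1i}xE_{j1})_{i,j}$ is an isomorphism $\Q Ge\to M_k(D)$. All coefficients have $|G|^{O(1)}$ digits.
\end{theorem}

\begin{proof}
We may assume $G\neq1$. For each prime $p$ dividing $|G|$ and each $p'$-element $g$, choose a Sylow $p$-subgroup $P$ of $N_G(\langle g\rangle)$. The groups $\langle g\rangle P$ are supersolvable, and every hyperelementary subgroup of $G$ is conjugate to a subgroup of one of them. Construct their simple rational modules by Lemma~\ref{super}, induce them to $G$, and multiply by $e$. Let $V_1,\dots,V_s$ be the non-zero modules obtained. Then $V_i\cong V^{a_i}$ with $a_i\le|G|$.

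By Solomon's induction theorem \cite[Theorem 8.10]{Isa}, the trivial module is an integral combination of permutation modules on the cosets of hyperelementary subgroups. Tensoring with $V$ shows that $V$ is an integral combination of the $V_i$ in the Grothendieck group. So $\gcd(a_1,\dots,a_s)=1$, and the $a_i$ can be read off from the dimensions. Choose integers $b_i$ with $\sum a_ib_i=1$ and $0\le b_i<a_1$ for $i\ge2$. They are all small. Put
$$V'=\bigoplus_{b_i>0}V_i^{b_i},\qquad V''=\bigoplus_{b_i<0}V_i^{-b_i},$$
so that $V'\cong V''\oplus V$. Compute a basis of $\operatorname{Hom}_{\Q G}(V'',V')$. Some maximal minor of the generic homomorphism is a non-zero polynomial of degree $\dim V''$. So a random combination with coefficients in $\{0,\dots,2\dim V''\}$ is injective with probability at least $1/2$. Its cokernel is $V$.

Let $k=\dim\Q Ge/\dim V$. In the same way find an isomorphism of left modules $\phi:V^k\to\Q Ge$. Let $\pi_{ij}$ be the endomorphism of $V^k$ that maps the $i$-th summand identically onto the $j$-th and kills the others. Then $\phi\pi_{ij}\phi^{-1}$ is right multiplication by $E_{ij}=\phi\pi_{ij}\phi^{-1}(e)$. These elements satisfy the stated relations, and $D$ is a division algebra because $\Q GE_{11}\cong V$.
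\end{proof}

\begin{corollary}
Let $G$ be a finite group.
\begin{enumerate}
\item Every irreducible complex representation of $G$ can be written over a number field of least possible degree in expected time $|G|^{O(1)}$.
\item For any field $F\subseteq\Q(\zeta_f)$, the simple modules and a complete set of matrix units of $FG$ can be found in expected time $(f|G|)^{O(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A random element of $\operatorname{End}_{\Q G}(V)$ generates a maximal subfield, and $V$ is absolutely irreducible over it. The degree of this field over the character field is the Schur index.

(2) Let $\Gamma=\Gal(\Q(\zeta_f)/F)$ and $G_1=\langle\zeta_f\rangle\rtimes\Gamma$. The algebra $(\Q(\zeta_f)/F,1)$ is a component of $\Q G_1$, and its idempotent $\varepsilon=|\Gamma|^{-1}\sum u_\sigma$ satisfies $\varepsilon\Q G_1\varepsilon\cong F$. Hence $\varepsilon\Q[G_1\times G]\varepsilon\cong FG$. The simple $FG$-modules are the non-zero $\varepsilon V$, with $V$ a simple $\Q[G_1\times G]$-module. Matrix units are obtained as before.
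\end{proof}

\begin{remark}
We have not tried to make the exponent in Theorem~\ref{main} practical. We also do not know whether the algorithm can be made deterministic. With the present method one would have to find the large primes of Proposition~\ref{split} and Lemma~\ref{z} without random choices.
\end{remark}

\section{Generators of a subgroup of finite index in $\U(\Z G)$}

Call a component $M_k(D)$ of $\Q G$ \emph{exceptional} in two cases: $k=1$ and $D$ is neither a field nor a totally definite quaternion algebra; or $k=2$ and $D$ is $\Q$, imaginary quadratic or non-commutative. Suppose that $M_k(D)$ is not exceptional and $k\ge2$. The theorem of Bass--Milnor--Serre and Vaserstein says that the elementary matrices over a non-zero ideal of an order $\Or$ in $D$ generate a subgroup of finite index in $\mathrm{SL}_k(\Or)$ (see \cite[Theorem 5.2]{JOR}). With Theorem~\ref{main}, the argument of \cite[Theorem 5.3]{JOR} no longer needs $G$ to be nilpotent.

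\begin{theorem}
Let $G$ be a finite group such that $\Q G$ has no exceptional components. One can construct generators of a central subgroup $Z$ and of two nilpotent subgroups $V^+$ and $V^-$ of $\U(\Z G)$ such that $\langle Z,V^+,V^-\rangle$ has finite index. The generators of $Z$ are given as powers, with exponents written in binary.
\end{theorem}

\begin{proof}
Take the matrix units of Theorem~\ref{main} in all components, and a positive integer $t$ with all $tE_{ii}gE_{jj}\in\Z G$. Put
$$V^+=\langle1+tE_{ii}gE_{jj}: i<j,\ g\in G\rangle,\qquad V^-=\langle1+tE_{ii}gE_{jj}: i>j,\ g\in G\rangle.$$
These groups are unitriangular in every component, hence nilpotent. For fixed $i\ne j$ the elements $tE_{ii}gE_{jj}$ span a full lattice in $E_{ii}\Q GE_{jj}$. So $\langle V^+,V^-\rangle$ contains a subgroup of finite index of each $1-e+\mathrm{SL}_k(\Or)$. For $k=1$ this holds because $\mathrm{SL}_1(\Or)$ is finite.

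Let $n=|G|$, and identify the center $K$ of $\Q Ge$ with a subfield of $\Q(\zeta_n)$. The units $(1-\zeta^a)/(1-\zeta)$, with $\zeta^n=1\ne\zeta$ and $a$ prime to $n$, generate a subgroup of finite index in $\Z[\zeta_n]^\times$ \cite[Theorem 8.3]{Was}. So their norms $u$ generate one in $\Or_K^\times$. Let $s=|(\Or_K/n\Or_K)^\times|$. Since $n\Or_K\subseteq\Z G$, the elements $(1-e+u)^s$ are central units of $\Z G$. Let $Z$ be the group that they generate as $e$ and $u$ vary. The result follows because $\Or_K^\times\mathrm{SL}_k(\Or)$ has finite index in $\mathrm{GL}_k(\Or)$ for a maximal order $\Or$.
\end{proof}

\end{document}
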